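\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\textsc{Continuous fields over the Hilbert cube\\ and the universal coefficient theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a unital Kirchberg algebra $B$ we determine the $KK$-classes, together with the class of the unit,
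of the separable unital continuous fields over the Hilbert cube having all fibres isomorphic to $B$.
For $B=\cO_2$ the class of every separable nuclear $\rC^*$-algebra $A$ occurs, so the $K$-groups are
arbitrary countable abelian groups.
Afterwards, for any UHF algebra $U$, we realize the class of $U\oplus A$ by a field with all fibres
isomorphic to $U$.
It follows that the universal coefficient theorem (UCT) passes from the fibres to nuclear continuous fields over
arbitrary compact metrizable spaces if, and only if, it holds for all separable nuclear $\rC^*$-algebras.
Fields of CAR algebras are already enough to test it.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a compact metrizable space and $E$ the $\rC^*$-algebra of sections of a continuous field over $X$.
We are concerned with the constraints that the fibres of $E$ impose on its Kasparov $KK$-theory.

\medskip

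When $X$ has finite covering dimension the constraints are strong. A separable unital field whose fibres are the
Cuntz algebra $\cO_2$, or a given UHF algebra of infinite type, is trivial (\cite{Dad09a,DW08}).
Moreover, Dadarlat proved that a separable nuclear field satisfies the universal coefficient theorem (UCT) of
Rosenberg and Schochet whenever its fibres do (\cite[Theorem 1.4]{Dad09b}).

\medskip

In infinite dimension new phenomena appear, as is known since the work of Dixmier and Douady (\cite{DD63}).
Two results are close to ours:
(i) Hirshberg, R{\o}rdam and Winter found a non-trivial unital field of CAR algebras over an infinite product of
spheres (\cite[Example 4.7]{HRW07});
(ii) starting from that example, Dadarlat constructed unital fields over the Hilbert cube $Q$ with all fibres
$\cO_2$ and $K$-groups $C(\Omega,G_0)$, $C(\Omega,G_1)$, where $\Omega$ is the Cantor set and $G_0,G_1$ are
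countable abelian \emph{torsion} groups (\cite[\S 3]{Dad09b}).
Torsion is essential in his argument, because the $K$-theory of the fibres is annihilated by tensoring with the
universal UHF algebra. Two questions are thus left open. Which $K$-groups, and more generally which $KK$-classes,
occur for fields with a prescribed fibre? Can the hypothesis on the dimension be removed from the permanence
theorem for the UCT?

\medskip

We answer the first question completely for unital fields over $Q$ whose fibre is a Kirchberg algebra $B$.
The only constraint turns out to be the one given by evaluation at a point: a separable nuclear $\rC^*$-algebra
$A$ with a marked element $g\in K_0(A)$ is realized, with $g$ as the class of the unit, exactly when some element
of $KK(A,B)$ sends $g$ to $[1_B]$ (Theorem \ref{thm.kir}). For $B=\cO_2$ this is no constraint at all.
The phenomenon does not depend on infiniteness of the fibres: for any UHF algebra $U$ we realize the class of
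$U\oplus A$ by a unital field with fibres $U$ (Theorem \ref{thm.uhf}).

\medskip

The second question is not decided here. What we prove is that it is \emph{equivalent} to the open problem of
whether all separable nuclear $\rC^*$-algebras satisfy the UCT, even when the base is $Q$ and the fibre is fixed
to be $\cO_2$ or the CAR algebra (Theorem \ref{thm.uct}). If nuclearity is weakened to exactness, then the answer
is negative (Example \ref{ex.exact}).

\medskip

All these results rest on a single field $D$ over $Q$, which has fibres $\cO_2$ and is $KK$-equivalent to $\bC$.
It is the infinite tensor power of a field over the interval, whose unit generates the $K$-theory of the field and
vanishes in the $K$-theory of each fibre. The idea of multiplying infinitely many classes of intervals
is borrowed from sheaf theory: Borel--Moore homology of the Hilbert cube yields a non-zero sheaf of complexes
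with vanishing stalks (\cite[\S 6.5.4]{Lur09}). Fields over the interval carrying two different families of
isometries at the endpoints were used, for another purpose, by Blanchard, Rohde and R{\o}rdam (\cite{BRR08}).
To pass to UHF fibres we adapt to fields the inductive limits of Goodearl and Dadarlat (\cite{Goo92,Dad00}), and
the replacement of a nuclear algebra by a residually finite dimensional one that Dadarlat used in his reduction
of the UCT to simple tracially AF algebras (\cite{Dad03}).

\medskip

The material is arranged in the following way.

In \S\ref{s.pre} we fix the terminology on continuous fields and state the classification theorems that we use.

In \S\ref{s.D} we construct the field $D$.

In \S\ref{s.main} we prove the realization theorems, first for purely infinite fibres and then for UHF fibres.

In \S\ref{s.app} we draw the consequences for $K$-theory and for the UCT.
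The facts from $KK$-theory needed along the way are listed in Appendix \ref{s.KK}, and are quoted as (K1)--(K4).

\section{Preliminaries}
\label{s.pre}

This section collects known results on continuous fields and on simple nuclear $\rC^*$-algebras.
We write $I:=[0,1]$ and $Q:=I^\bN$. Tensor products are minimal, and $SA:=C_0((0,1),A)$.

\subsection{Continuous fields}

Let $X$ be a compact metrizable space. A \emph{$C(X)$-algebra} is a $\rC^*$-algebra $E$ with a unital morphism
from $C(X)$ to the centre of its multiplier algebra. Its \emph{fibre} at $x\in X$ is the quotient
$E_x:=E/C_0(X\setminus\{x\})E$, and the image of $e\in E$ in $E_x$ is written $e(x)$.
Every irreducible representation of $E$ factors through a fibre.
By a \emph{field over $X$} we shall always mean a \emph{separable} $C(X)$-algebra such that
$x\mapsto\|e(x)\|$ is continuous for every $e\in E$.
The $K$-theory and the $KK$-class of a field are those of the underlying $\rC^*$-algebra.

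\paragraph{Subtrivial fields.}
Let $B$ be a separable $\rC^*$-algebra and $E\subseteq C(X,B)$ a $\rC^*$-subalgebra invariant under
multiplication by $C(X)$. If $e\in E$ vanishes at $x$, then it is a limit of elements $fe$ with
$f\in C_0(X\setminus\{x\})$. So $E$ is a field, and its fibres are the $\rC^*$-subalgebras
\begin{equation}
\label{eq.fibre}
E_x=\{e(x):e\in E\}\subseteq B \ , \qquad x\in X \ .
\end{equation}
In particular, for any separable $A$ the algebra $E\otimes A\subseteq C(X,B\otimes A)$ is a field with
fibres $E_x\otimes A$.

\subsection{Simple nuclear $\rC^*$-algebras}

\paragraph{Kirchberg algebras.}
A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite $\rC^*$-algebra.
Non-zero corners, finite tensor products and infinite tensor products of unital Kirchberg algebras are again
unital Kirchberg algebras. The following results are due to Cuntz, Kirchberg, Phillips and R{\o}rdam,
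see \cite{Cun81,Phi00} and \cite[Chapters 4 and 8]{Ror02}.

\begin{theorem}
\label{thm.KP}
Let $A$, $B$ be unital Kirchberg algebras.
\begin{itemize}
\item[(i)] Every element of $K_0(A)$ is the class of a non-zero projection of $A$, and two non-zero projections
with the same class are equivalent. Every element of $K_1(A)$ is the class of a unitary of $A$.
\item[(ii)] Every $\alpha\in KK(A,B)$ with $\alpha_*[1_A]=[1_B]$ is induced by a unital morphism $A\to B$.
If $\alpha$ is also invertible, then $A\simeq B$.
\item[(iii)] Every separable nuclear $\rC^*$-algebra is $KK$-equivalent to a unital Kirchberg algebra.
\end{itemize}
\end{theorem}

We also need the version of (iii) for fields.

\begin{theorem}[{\cite[Theorem 2.5]{Dad09b}}]
\label{thm.sharp}
Let $E$ be a nuclear field over $X$. Then there are a unital nuclear field $E^\sharp$ over $X$, whose fibres are
Kirchberg algebras, and a $C(X)$-linear monomorphism $\Phi:E\to E^\sharp$ such that $\Phi$ and all the induced
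morphisms $\Phi_x:E_x\to E^\sharp_x$ are $KK$-equivalences.
\end{theorem}

\paragraph{Tracial rank zero.}
A simple unital $\rC^*$-algebra $A$ has \emph{tracial rank zero} if, given a finite set $\Sigma\subset A$,
$\varepsilon>0$ and a non-zero positive $a\in A$, there is a finite dimensional $\rC^*$-subalgebra $C\subseteq A$
with unit $p$ such that
\[
\|pb-bp\|<\varepsilon \ , \qquad \mathrm{dist}(pbp,C)<\varepsilon \ , \qquad b\in\Sigma \ ,
\]
and $1-p$ is equivalent to a projection of $\overline{aAa}$. These algebras are stably finite (\cite{Lin01}).

\begin{theorem}[\cite{Lin04}]
\label{thm.lin}
Two separable, simple, unital, nuclear $\rC^*$-algebras that have tracial rank zero and satisfy the UCT are
isomorphic whenever their invariants $(K_0,K_0^+,[1],K_1)$ are isomorphic.
\end{theorem}

\section{A field of Cuntz algebras with the $KK$-theory of a point}
\label{s.D}

Here we construct the field $D$. We first glue two copies of $\cO_2$ along the interval, in such a way that their
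relative position is recorded by the class of the unit. Then we take an infinite tensor power.

\subsection{The field over the interval}

Let $P$ be a unital Kirchberg algebra $KK$-equivalent to $S\bC$ (Theorem \ref{thm.KP}(iii)).
It satisfies the UCT, and
\[
K_0(P)=0 \ , \qquad K_1(P)=\bZ \ .
\]
By Theorem \ref{thm.KP}(i) all non-zero projections of $P$ are equivalent, so there are isometries $s_1,s_2\in P$
with $s_1s_1^*+s_2s_2^*=1$. We also pick a unitary $u\in P$ whose class generates $K_1(P)$. The isometries
$t_i:=us_i$ fulfil the same relation, and we get two unital copies of $\cO_2$ in $P$,
\[
O:=\rC^*(s_1,s_2) \ , \qquad O':=\rC^*(t_1,t_2) \ .
\]
With the diagram $O\to P\leftarrow O'$ we associate the unital field
\begin{equation}
\label{eq.T}
T:=\{f\in C(I,P) \ : \ f(0)\in O \ , \ f(1)\in O'\} \ .
\end{equation}
Its fibres are $T_0=O$, $T_1=O'$ and $T_x=P$ for $0<x<1$. So each of them is a unital Kirchberg algebra that
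satisfies the UCT and contains $\cO_2$ unitally.

\begin{lemma}
\label{lem.T}
The field $T$ is nuclear and satisfies the UCT, and the unital morphism $\bC\to T$ is a $KK$-equivalence.
\end{lemma}

\begin{proof}
The first two assertions follow from the extension $0\to SP\to T\to O\oplus O'\to 0$ and (K3).
Since $K_*(\cO_2)=0$, the same extension gives $K_1(T)\simeq K_0(P)=0$.
By (K3) it remains to show that $K_0(T)$ is infinite cyclic with generator $[1]$.

Now, $T$ is the pullback of the inclusion $O\oplus O'\to P\oplus P$ and the surjection $C(I,P)\to P\oplus P$
given by evaluation at the endpoints. As $K_*(\cO_2)=0$ and $K_0(P)=0$, the Mayer--Vietoris sequence reduces to
\[
K_1(P)\longrightarrow K_1(P)\oplus K_1(P)\stackrel{\partial}{\longrightarrow}K_0(T)\longrightarrow 0 \ ,
\]
where the first arrow is the diagonal map. Hence $[w]\mapsto\partial(0,[w])$ is an isomorphism from $K_1(P)$
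onto $K_0(T)$. Up to a sign convention, $\partial$ is given by Milnor's patching construction
(\cite[\S\S 2--3]{Mil71}): for a unitary $w\in P$ we have $\partial(0,[w])=[L_w]-[1]$, where $L_w$ is the
finitely generated projective right $T$-module
\[
L_w:=\{\xi\in C(I,P) \ : \ \xi(0)\in O \ , \ \xi(1)\in wO'\} \ .
\]
We claim that
\[
T\oplus T\to L_{u^*} \ , \qquad (f_1,f_2)\mapsto s_1f_1+s_2f_2 \ ,
\]
is an isomorphism of right $T$-modules. The map is well defined because $s_i\in O$ and $s_i=u^*t_i\in u^*O'$.
Its inverse is $\xi\mapsto(s_1^*\xi,s_2^*\xi)$, which takes values in $T\oplus T$ because $s_i^*\in O$ and
$s_i^*u^*=t_i^*\in O'$. Therefore
\[
\partial(0,[u^*])=2[1]-[1]=[1] \ ,
\]
and the proof is complete since $[u^*]$ generates $K_1(P)$.
\end{proof}

\subsection{The infinite tensor power}

Let $P_\infty:=\bigotimes_{n\in\bN}P$. We regard
$T^{\otimes n}\subseteq C(I^n,P^{\otimes n})$ as a unital subalgebra of $C(Q,P_\infty)$, made of functions
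of the first $n$ coordinates. The inclusion $T^{\otimes n}\subseteq T^{\otimes(n+1)}$ is then
$f\mapsto f\otimes 1$, and we define
\begin{equation}
\label{eq.D}
D:=\overline{\bigcup_n T^{\otimes n}}\ \subseteq \ C(Q,P_\infty) \ .
\end{equation}
Since $C(I)\subseteq T$, we have $C(Q)\subseteq D$. So $D$ is a unital field over $Q$, and by (\ref{eq.fibre})
\begin{equation}
\label{eq.Dx}
D_x=\bigotimes_{n\in\bN}T_{x_n} \ , \qquad x=(x_n)\in Q \ .
\end{equation}

\begin{proposition}
\label{prop.D}
The field $D$ is nuclear, all its fibres are isomorphic to $\cO_2$, and the unital morphism $\bC\to D$ is a
$KK$-equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{lem.T} and (K3), $D$ is nuclear and satisfies the UCT. By the same Lemma and (K1) each inclusion
$T^{\otimes n}\subseteq T^{\otimes(n+1)}$ is a $KK$-equivalence. Continuity of $K$-theory shows that
$\bC\to D$ induces an isomorphism of $K$-groups, so it is a $KK$-equivalence by (K3).

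Let now $x\in Q$. By (\ref{eq.Dx}), $D_x$ is a unital Kirchberg algebra satisfying the UCT. It is the
inductive limit of the algebras $C_n:=T_{x_1}\otimes\cdots\otimes T_{x_n}$. As $T_{x_{n+1}}$ contains $\cO_2$
unitally, the connecting morphism factors as
\[
C_n\to C_n\otimes\cO_2\to C_{n+1} \ ,
\]
and the algebra in the middle is $KK$-contractible. Thus $K_*(D_x)=0$, so $D_x$ is $KK$-contractible by (K3),
and $D_x\simeq\cO_2$ by Theorem \ref{thm.KP}(ii).
\end{proof}

Tensoring with a fixed algebra and applying (K1) we obtain the form in which $D$ will be used.

\begin{corollary}
\label{cor.D}
Let $A$ be a separable $\rC^*$-algebra. Then $D\otimes A$ is a field over $Q$ whose fibres are isomorphic to
$\cO_2\otimes A$, hence $KK$-contractible, and $A\to D\otimes A$, $a\mapsto 1\otimes a$, is a $KK$-equivalence.
\end{corollary}

\begin{remark}
The $K$-theory of $D$ is visible in every open set. In fact, a non-empty open subset of $Q$ contains a box
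$Y\times I\times I\times\cdots$, where $Y\subset(0,1)^n$ is a closed cube. The restriction of $D$ to this box is
isomorphic to $C(Y,P^{\otimes n})\otimes D$, which is $KK$-equivalent to $S^n\bC$.
So $D$ is nowhere locally trivial, although by \cite{Dad09a} it is trivial over each finite dimensional closed
subset of $Q$.
\end{remark}

\section{From $KK$-classes to continuous fields}
\label{s.main}

We come to the main results. In both cases we use $D$ to produce a field having the required $KK$-class, and whose
fibres have the $KK$-class of a suitable model. Afterwards we make the fibres simple, and identify them by means of
a classification theorem.

\subsection{The case of purely infinite fibres}

Let $A\subseteq B$ be a unital inclusion of separable nuclear $\rC^*$-algebras. The algebra $D\otimes B$ contains
both the trivial field $C(Q)\otimes B$ and the field $D\otimes A$. We join them by paths, defining
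\begin{equation}
\label{eq.M}
M:=\{f\in C(I,D\otimes B) \ : \ f(0)\in C(Q)\otimes B \ , \ f(1)\in D\otimes A\} \ .
\end{equation}
This is a $\rC^*$-subalgebra of $C(Q,C(I,P_\infty\otimes B))$ containing $C(Q)$, hence a unital field over $Q$.
It is nuclear, since it has the ideal $S(D\otimes B)$ with quotient $(C(Q)\otimes B)\oplus(D\otimes A)$.
Its fibres are
\begin{equation}
\label{eq.Mx}
M_x=\{f\in C(I,D_x\otimes B) \ : \ f(0)\in 1\otimes B \ , \ f(1)\in D_x\otimes A\} \ .
\end{equation}
To see that every $f$ on the right hand side comes from $M$, lift $f(0)$ to $C(Q)\otimes B$ and $f(1)$ to
$D\otimes A$, and join the two lifts by a segment. The image of this segment differs from $f$ by an element of
$S(D_x\otimes B)$, which lifts to $S(D\otimes B)$.

\begin{lemma}
\label{lem.M}
The unital morphism $\kappa:A\to M$, sending $a$ to the constant path $1\otimes a$, is a $KK$-equivalence.
For each $x\in Q$ the unital morphism $\ev_0:M_x\to B$ is a $KK$-equivalence.
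\end{lemma}

\begin{proof}
The evaluation $\ev_1:M\to D\otimes A$ is surjective, and its kernel is the mapping cone of the inclusion
$C(Q)\otimes B\subseteq D\otimes B$. This inclusion is a $KK$-equivalence, because the embeddings of $B$
in both algebras are $KK$-equivalences: the first since $Q$ is contractible, the second by Corollary \ref{cor.D}.
By (K2) the kernel is $KK$-contractible and $\ev_1$ is a $KK$-equivalence.
The composition $\ev_1\circ\kappa$ is the $KK$-equivalence of Corollary \ref{cor.D}, and this proves the first
assertion.

By (\ref{eq.Mx}), $\ev_0:M_x\to B$ is surjective and its kernel is the mapping cone of
$D_x\otimes A\subseteq D_x\otimes B$. Both these algebras are $KK$-contractible, so the second assertion follows
from (K2) as well.
\end{proof}

\begin{theorem}
\label{thm.kir}
Let $B$ be a unital Kirchberg algebra, $A$ a separable nuclear $\rC^*$-algebra and $g\in K_0(A)$.
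Then the following are equivalent:
\begin{itemize}
\item[(i)] there are a unital nuclear field $E$ over $Q$, with all fibres isomorphic to $B$, and a
$KK$-equivalence from $A$ to $E$ sending $g$ to $[1_E]$;
\item[(ii)] there is $\alpha\in KK(A,B)$ such that $\alpha_*(g)=[1_B]$.
\end{itemize}
In particular, when $B=\cO_2$ property (i) holds for every $A$ and every $g$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Compose the given equivalence with the quotient $E\to E_x\simeq B$.

(ii)$\Rightarrow$(i). By Theorem \ref{thm.KP}(iii) we may assume that $A$ is a unital Kirchberg algebra. By Theorem
\ref{thm.KP}(i), $g$ is the class of a non-zero projection of $A$. Passing to the corresponding corner, which is
full, we may assume by (K1) that $g=[1_A]$. Theorem \ref{thm.KP}(ii) now gives a unital morphism $A\to B$.
It is injective because $A$ is simple, so we regard it as an inclusion and form the field $M$ of (\ref{eq.M}).

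Let $\Phi:M\to M^\sharp$ be as in Theorem \ref{thm.sharp}, and $p:=\Phi(1)$. The function $x\mapsto\|p(x)\|$ is
continuous, takes values in $\{0,1\}$, and is not identically zero. As $Q$ is connected, $p(x)\neq 0$ for all $x$.
The fibres of $M^\sharp$ are simple, so $p(x)$ is full in $M^\sharp_x$. Hence no irreducible representation of
$M^\sharp$ annihilates $p$, that is, $p$ is full. We set
\[
E:=pM^\sharp p \ .
\]
This is a unital nuclear field over $Q$, and its fibres $E_x=p(x)M^\sharp_xp(x)$ are unital Kirchberg algebras.
Inclusions of full corners are $KK$-equivalences, therefore the unital morphisms $M\to E$ and $M_x\to E_x$ induced
by $\Phi$ are $KK$-equivalences. By Lemma \ref{lem.M} we obtain a $KK$-equivalence from $A$ to $E$ and, for each
$x$, one from $E_x$ to $B$, all of them preserving the class of the unit. Thus $E_x\simeq B$ by Theorem
\ref{thm.KP}(ii).

For the last assertion take $\alpha=0$ and recall that $K_0(\cO_2)=0$.
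\end{proof}

\subsection{The case of UHF fibres}

We fix a separable nuclear $\rC^*$-algebra $A$ and an infinite dimensional UHF algebra $U$. The starting point is
again the field of Corollary \ref{cor.D},
\[
G:=D\otimes A\subseteq C(Q,N) \ , \qquad N:=P_\infty\otimes A \ .
\]
Its fibres have no traces, so our first task is to replace $G$ by a field with many finite dimensional
representations.

\paragraph{A residually finite dimensional model.}
By a theorem of Voiculescu (\cite{Voi91}) the suspension $SN$ is quasidiagonal. So there are positive integers
$r_j$ and an embedding
\[
SN\subseteq\Big(\prod_j M_{r_j}\Big)/J \ , \qquad J:=\bigoplus_j M_{r_j} \ .
\]
Let $\widetilde N\subseteq\prod_jM_{r_j}$ be the preimage of $SN$, and
\[
R:=\{f\in C(I,\widetilde N) \ : \ f(0)=0 \ , \ f(1)\in J\} \ .
\]
Reduction modulo $J$ is a surjection $q:R\to S^2N$, whose kernel is the contractible algebra $CJ:=C_0((0,1],J)$.
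We consider the finite dimensional representations
\begin{equation}
\label{eq.rho}
\rho_{t,j}:R\to M_{r_j} \ , \qquad \rho_{t,j}(f):=f(t)_j \ , \qquad t\in I \ , \ j\in\bN \ .
\end{equation}
Those with $t$ rational separate the points of $R$, and $s\mapsto\rho_{st,j}$ is a homotopy from zero to
$\rho_{t,j}$. Regarding $S^2G$ as a subalgebra of $C(Q,S^2N)$ we define the field
\[
G':=\{h\in C(Q,R) \ : \ q\circ h\in S^2G\} \ .
\]

\begin{lemma}
\label{lem.G}
The field $G'$ is nuclear and $KK$-equivalent to $A$, and its fibres are $KK$-contractible.
\end{lemma}

\begin{proof}
Since $C(Q,R)\to C(Q,S^2N)$ is surjective, we have extensions
\[
0\to C(Q,CJ)\to G'\to S^2G\to 0 \ , \qquad
0\to CJ\to G'_x\to S^2G_x\to 0 \ .
\]
The ideals are nuclear and contractible, and the quotients are nuclear. So $G'$ is nuclear and, by (K2) and
Bott periodicity, $G'$ and $G'_x$ are $KK$-equivalent to $G$ and $G_x$ respectively. Now apply Corollary
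\ref{cor.D}.
\end{proof}

\paragraph{The inductive system.}
Let $R^+$ be obtained from $R$ by adjoining a unit, and let $\chi:R^+\to\bC$ be the character with kernel $R$.
We set
\[
H:=G'+C(Q)1\subseteq C(Q,R^+) \ .
\]
This is a unital nuclear field with fibres $H_x=G'_x+\bC1$.

Let $(\sigma_n)$ be a sequence listing the unital extensions to $R^+$ of the representations $\rho_{t,j}$ with $t$
rational, each of them infinitely many times. Grouping the factors in a tensor decomposition of $U$, we can write
\[
U\simeq\bigotimes_n M_{d_n} \ , \qquad d_n\geq\max\{n,\ \dim\sigma_n+2\} \ .
\]
Let $\pi_n:R^+\to M_{d_n-1}$ be the direct sum of $\sigma_n$ and the appropriate positive number of copies of
$\chi$. For every $l$, the representations $\pi_m$ with $m\geq l$ separate the points of $R^+$.
We put $k_1:=1$, $k_{n+1}:=k_nd_n$, and define unital monomorphisms
\begin{equation}
\label{eq.phi}
\phi_n:M_{k_n}\otimes R^+\to M_{k_n}\otimes M_{d_n}\otimes R^+=M_{k_{n+1}}\otimes R^+ \ , \qquad
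\phi_n(b\otimes r):=b\otimes
\begin{pmatrix} r&0\\ 0&\pi_n(r)\otimes 1\end{pmatrix} \ .
\end{equation}
Let $R_\infty$ be the inductive limit. Elements of $M_{k_n}\otimes 1$ will be called \emph{scalar matrices}.
On them $\phi_n$ is the standard embedding $b\mapsto b\otimes 1_{d_n}$, so they generate a unital copy of $U$ in
$R_\infty$.

If $h\in H$, then $x\mapsto\pi_n(h(x))$ is a matrix with entries in $C(Q)\subseteq H$. Hence $\phi_n$, applied
pointwise, sends $F_n:=M_{k_n}\otimes H$ into $F_{n+1}$. In this way we get a unital nuclear field
\begin{equation}
\label{eq.F}
F:=\varinjlim(F_n,\phi_n)\subseteq C(Q,R_\infty) \ , \qquad
F_x=\varinjlim(M_{k_n}\otimes H_x,\phi_n) \ , \quad x\in Q \ .
\end{equation}

\begin{lemma}
\label{lem.Fx}
Each fibre $F_x$ is isomorphic to $U$.
\end{lemma}

\begin{proof}
We start with an observation. Let $c\in M_{k_l}\otimes H_x$ be positive and non-zero, and let $c_m$ denote its image
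at the stage $m\geq l$. By (\ref{eq.phi}), $c$ is a diagonal block of $c_m$. So there is $m\geq l$ such that
$(\id\otimes\pi_m)(c_m)\neq0$. Then $c_{m+1}$ is block diagonal, and one of its blocks is a non-zero positive
scalar matrix. Therefore:
\begin{equation}
\label{eq.obs}
\mbox{in $F_x$, the element $c$ dominates a positive multiple of a non-zero scalar projection.}
\end{equation}
A non-zero closed ideal of $F_x$ contains a non-zero positive element of some stage, and non-zero scalar
projections are full. So $F_x$ is simple.

We now verify that $F_x$ has tracial rank zero. Let $p_m$ be the scalar projection
$1_{k_m}\otimes(0\oplus1_{d_m-1})$ of the stage $m+1$. It commutes with the image of the stage $m$, and compresses
this image into the finite dimensional algebra $p_m(M_{k_{m+1}}\otimes1)p_m$. So, for a given finite set and a
given tolerance, the two approximation conditions hold for all large $m$.
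Let $a\in F_x$ be positive and of norm one. We choose a positive $b$ in some stage with $\|a-b\|<1/4$.
Then $c:=(b-1/4)_+$ is non-zero and Cuntz subequivalent to $a$. By (\ref{eq.obs}) there are $l'$ and a rank one
scalar projection $e\in M_{k_{l'}}$ which is Cuntz subequivalent to $a$. For $m\geq l'$, at the stage $m+1$ the
scalar projections $e$ and $1-p_m$ have ranks $k_md_m/k_{l'}$ and $k_m$ respectively. As soon as $d_m\geq k_{l'}$,
the projection $1-p_m$ is subequivalent to $e$, hence equivalent to a projection of $\overline{aF_xa}$.

Finally we compute the invariant. By Lemma \ref{lem.G} and (K2), the unital morphism $\bC\to H_x$ is a
$KK$-equivalence. So $F_x$ satisfies the UCT by (K3), and the inclusion $U\subseteq F_x$ induces an isomorphism
of $K$-groups, which is positive and preserves the class of the unit. Since $K_0(U)$ is totally ordered, and
$K_0(F_x)^+\cap-K_0(F_x)^+=\{0\}$ by stable finiteness, it is an order isomorphism.
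The conclusion follows from Theorem \ref{thm.lin}.
\end{proof}

\begin{theorem}
\label{thm.uhf}
Let $U$ be an infinite dimensional UHF algebra and $A$ a separable nuclear $\rC^*$-algebra. Then there are a unital
nuclear field $F$ over $Q$, with all fibres isomorphic to $U$, and a $KK$-equivalence from $U\oplus A$ to $F$
sending $([1_U],0)$ to $[1_F]$.
\end{theorem}

\begin{proof}
We take $F$ as in (\ref{eq.F}). Let $\iota:U\to F$ be the unital inclusion of the constant scalar matrices, and
$\jmath:G'\to F$ the inclusion of $G'\subseteq H=F_1$. In view of Lemmas \ref{lem.G} and \ref{lem.Fx}, it suffices to
prove that
\[
([\iota],[\jmath])\ \in \ KK(U,F)\oplus KK(G',F)=KK(U\oplus G',F)
\]
is invertible. At the finite stages we have the morphisms
\[
\iota_n:M_{k_n}\to F_n \ , \ \ b\mapsto b\otimes 1 \ , \qquad
\jmath_n:G'\to F_n \ , \ \ h\mapsto e_{11}\otimes h \ .
\]
The extension $0\to G'\to H\to C(Q)\to0$ splits and $Q$ is contractible. So, by (K1) and (K2),
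$([\iota_n],[\jmath_n])\in KK(M_{k_n}\oplus G',F_n)$ is invertible.
The morphisms $\iota_n$ intertwine the standard embeddings $M_{k_n}\to M_{k_{n+1}}$ with $\phi_n$.
By (\ref{eq.phi}), $\phi_n\circ\jmath_n$ is the orthogonal sum of $\jmath_{n+1}$ and a morphism of the form
$h\mapsto\rho_{t,j}\circ h$, with values in a copy of $M_{r_j}\otimes C(Q)$ inside $F_{n+1}$.
The latter is homotopic to zero through the morphisms $h\mapsto\rho_{st,j}\circ h$, $s\in I$. Thus
\[
[\phi_n\circ\jmath_n]=[\jmath_{n+1}]\in KK(G',F_{n+1}) \ .
\]
Let now $C$ be a separable $\rC^*$-algebra. We have just shown that $(\iota_n^*,\jmath_n^*)$ identifies the inverse
system $KK^*(F_n,C)$ with the direct sum of the system $KK^*(M_{k_n},C)$ and the constant system $KK^*(G',C)$.
Consequently
\[
\varprojlim KK^*(F_n,C)\simeq\varprojlim KK^*(M_{k_n},C)\oplus KK^*(G',C) \ , \qquad
{\varprojlim}^1KK^*(F_n,C)\simeq{\varprojlim}^1KK^*(M_{k_n},C) \ .
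\]
We compare the Milnor sequences (K4) of $F$ and $U$. The map $\iota^*$ is compatible with them by naturality.
The map $\jmath^*$ factors through $KK^*(F_1,C)$, so it vanishes on the $\varprojlim^1$ term and induces, on the
inverse limit, the projection onto $KK^*(G',C)$. By the five lemma
\[
(\iota^*,\jmath^*):KK^*(F,C)\to KK^*(U,C)\oplus KK^*(G',C)
\]
is an isomorphism. As $C$ is arbitrary, $([\iota],[\jmath])$ is invertible by the Yoneda lemma.
\end{proof}

\begin{remark}
Unlike Theorem \ref{thm.kir}, the previous theorem gives only a sufficient condition. We do not determine all
the $KK$-classes of unital fields with fibre $U$.
\end{remark}

\section{Applications and examples}
\label{s.app}

\paragraph{The range of $K$-theory.}
Any pair of countable abelian groups is the $K$-theory of a separable commutative $\rC^*$-algebra
(\cite[\S 23.10]{Bla98}). So Theorems \ref{thm.kir} and \ref{thm.uhf} have the following consequence, whose first
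part removes the restrictions of \cite[\S 3]{Dad09b}.

\begin{corollary}
Let $G_0$, $G_1$ be countable abelian groups and $g\in G_0$.
\begin{itemize}
\item[(i)] There is a unital field $E$ over $Q$, with all fibres isomorphic to $\cO_2$, such that
\[
(K_0(E),[1_E],K_1(E))\simeq(G_0,g,G_1) \ .
\]
\item[(ii)] There is a unital field $F$ over $Q$, with all fibres isomorphic to the CAR algebra, such that
\[
K_0(F)\simeq\bZ[1/2]\oplus G_0 \ , \qquad K_1(F)\simeq G_1 \ .
\]
\end{itemize}
\end{corollary}

\begin{example}
Let $A$, $A'$ be unital Kirchberg algebras. By Corollary \ref{cor.D} and Theorem \ref{thm.KP}(ii), the fields
$D\otimes A$ and $D\otimes A'$ have all fibres isomorphic to $\cO_2$. An isomorphism between them yields a
$KK$-equivalence from $A$ to $A'$ preserving the class of the unit. So $D\otimes A\simeq D\otimes A'$ if, and
only if, $A\simeq A'$: the classification of unital fields of $\cO_2$'s over $Q$ contains that of all unital
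Kirchberg algebras.
\end{example}

\paragraph{The universal coefficient theorem.}
We can now say exactly how much is needed to remove the hypothesis on the dimension from
\cite[Theorem 1.4]{Dad09b}.

\begin{theorem}
\label{thm.uct}
Let $B$ be an infinite dimensional UHF algebra, or a unital Kirchberg algebra satisfying the UCT.
Then the following are equivalent:
\begin{itemize}
\item[(i)] every separable nuclear $\rC^*$-algebra satisfies the UCT;
\item[(ii)] every nuclear field over a compact metrizable space satisfies the UCT whenever its fibres do;
\item[(iii)] every unital nuclear field over $Q$ with all fibres isomorphic to $B$ satisfies the UCT.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. Assume (iii), and let $A$ be separable and
nuclear. There is a field as in (iii) which is $KK$-equivalent to $B\oplus A$. When $B$ is UHF this is Theorem
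\ref{thm.uhf}. When $B$ is a Kirchberg algebra it follows from Theorem \ref{thm.kir}, taking $g=([1_B],0)$ and
letting $\alpha$ be the class of the projection $B\oplus A\to B$. Hence $B\oplus A$ satisfies the UCT. Since $B$ does,
so does $A$ by (K3).
\end{proof}

Beyond the nuclear setting the permanence property fails unconditionally.

\begin{example}
\label{ex.exact}
Let $\Gamma$ be a cocompact lattice in $Sp(n,1)$, $n\geq2$. The reduced $\rC^*$-algebra $A:=\rC^*_r(\Gamma)$ is
exact, and Skandalis proved that it is not $KK$-equivalent to any nuclear $\rC^*$-algebra (\cite{Ska88}).
By Corollary \ref{cor.D}, $D\otimes A$ is a unital exact field over $Q$ whose fibres are all isomorphic to
the $KK$-contractible algebra $\cO_2\otimes A$, and so satisfy the UCT. The field itself is $KK$-equivalent to $A$,
hence it does not satisfy the UCT.
\end{example}

\appendix

\section{Some facts from $KK$-theory}
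\label{s.KK}

We list here the standard properties used in the text, referring to \cite[\S\S 17--23]{Bla98} and \cite{RS87}.
All algebras are separable. A \emph{$KK$-equivalence} is an invertible element of some $KK(A,B)$, or a morphism
inducing such an element. An algebra is \emph{$KK$-contractible} when it is $KK$-equivalent to zero; contractible
algebras and $\cO_2$ are examples. An algebra \emph{satisfies the UCT} when it is $KK$-equivalent to a commutative one.

\begin{itemize}
\item[(K1)] The tensor product of a $KK$-equivalence with the identity of any algebra is a $KK$-equivalence.
Homotopy equivalences and inclusions of full corners are $KK$-equivalences, and $S^2A$ is $KK$-equivalent to $A$.

\item[(K2)] A morphism is a $KK$-equivalence if, and only if, its mapping cone is $KK$-contractible.
Let $0\to J\to A\to B\to0$ be an extension of nuclear algebras. If $J$ is $KK$-contractible, then $A\to B$ is a
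$KK$-equivalence. If the extension splits, then the inclusion of $J$ and the splitting define a $KK$-equivalence
from $J\oplus B$ to $A$.

\item[(K3)] The class of nuclear algebras satisfying the UCT is closed under tensor products and sequential
inductive limits, and if it contains two terms of an extension then it contains the third.
A morphism between algebras satisfying the UCT is a $KK$-equivalence whenever it induces an isomorphism of
$K$-groups.

\item[(K4)] If $A=\varinjlim A_n$ with every $A_n$ nuclear, then for every $C$ there is the natural exact
\emph{Milnor sequence}
\[
0\to{\varprojlim}^1KK^{*+1}(A_n,C)\to KK^*(A,C)\to\varprojlim KK^*(A_n,C)\to0 \ .
\]
\end{itemize}

\end{document}
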